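\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{\sc Reductions of the universal hierarchy of hydrodynamic type:
A complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reductions of the universal hierarchy of Mart\'{\i}nez Alonso and Shabat
are classified with no ansatz for the constraints and no bound on their
order. Every solution which satisfies an additional differential equation is
shown to satisfy one of three constraints, of hydrodynamic, Burgers or
Schr\"odinger type, with a potential that is rational in the spectral
parameter. All configurations of poles occur. The remaining relations are
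generated at the moving poles, at most two at each, and Dubrovin's equations
are the simplest of them. The results are applied to the energy-dependent
Schr\"odinger hierarchies and to the symmetry which connects them.
\end{abstract}

\newpage

\section{Introduction}

The subject of this paper is the \emph{universal hierarchy} \cite{MS1,Mi}
\begin{equation}\label{H}
\partial_iY=\langle A_i,Y\rangle,\qquad A_i:=(\lambda^iY)_+,\qquad i\geq0,
\end{equation}
for a formal series
\[
Y=1+\frac{y_1}{\lambda}+\frac{y_2}{\lambda^2}+\cdots .
\]
Here $\partial_i=\partial/\partial t_i$, $x=t_0$, $\partial=\partial_0$ and
$\langle f,g\rangle=fg_x-f_xg$. We write $f_+$ for the polynomial part of a
Laurent series at $\lambda=\infty$, and $f_-=f-f_+$.

Mart\'{\i}nez Alonso and Shabat \cite{MS1} looked for reductions of \eqref{H}
of the form
\begin{equation}\label{F}
F(\lambda,Y,Y_x,\ldots,\partial^nY)_-=0.
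\end{equation}
They gave a sufficient condition for compatibility and solved it for
$n=0,1,2$ (see also \cite{MS2}). Among the reductions so obtained are
\begin{description}
\item[i)] the $N$-phase solutions, for $n=0$;
\item[ii)] the Burgers hierarchy, for $n=1$;
\item[iii)] the hierarchies EDP($d$) of the spectral problems
$\psi_{xx}=U\psi$, with $U$ a monic polynomial of degree $d$ in $\lambda$
\cite{AF}, for $n=2$.
\end{description}

More reductions have been found since. The diagonal hydrodynamic ones were
determined in \cite{P1,MS3}, and non-diagonal ones are studied in
\cite{XF,FP,ALPG}. Pavlov \cite{P2} constructed reductions with rational
Schr\"odinger potentials whose poles move, and remarked that a general theory
of dispersive reductions was lacking. Rational potentials also appear in the
Lax pairs of the BKM systems \cite{KM}. Ferapontov, Novikov and Roustemoglou
\cite{FNR} analyzed perturbative reductions with one and two components of
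the Mikhalev system, which is contained in the flows $t_1,t_2$ of \eqref{H}.

Each of these works starts from an ansatz. Our aim is to classify the
reductions without one. We prove that if a solution of \eqref{H} satisfies
\emph{any} nontrivial equation among finitely many of the $\partial^jy_n$,
then it satisfies one of the constraints
\begin{gather}
Y_x=WY,\tag{$C_0$}\label{C0}\\
C_1(Y,W):=WY-Y_x=a(\lambda),\tag{$C_1$}\label{C1}\\
C_2(Y,W):=WY^2-\tfrac12YY_{xx}+\tfrac14Y_x^2=a(\lambda),\tag{$C_2$}\label{C2}
\end{gather}
where the \emph{potential} $W$ is rational in $\lambda$ and $a$ is a Laurent
series with constant coefficients (Theorem \ref{T1}). In particular, nothing
outside these three classes can arise from \eqref{F} with $n\geq3$. We then
show that every configuration of poles defines a reduction (Theorem
\ref{T2}), and we find all the further relations that the coefficients of $W$
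can satisfy (Theorem \ref{T3}).

Three consequences are derived. We determine which solutions of EDP($d$) can
satisfy an additional constraint; for odd $d$ they are all of $N$-phase type.
We prove that, apart from $N$-phase solutions, a closure
$y_2=f(y_1,\ldots,\partial^ny_1)$ with $n\geq1$ leads only to the Burgers and
KdV hierarchies. Finally, we show that the image of EDP($d$) under the
symmetry of \cite{MS1} lies in no proper reduction of EDP($d+2$).

As in \cite{MS1}, constraints are required to hold along all the flows.
Constraints that hold along finitely many flows only, and the series of
infinite order in \cite{FNR}, are not considered.

\section{Reductions, rational potentials and Dubrovin equations}

\subsection{General scheme}

We take the $y_n$ in an algebraically closed field $K\supset\C$ with
commuting $\C$-linear derivations $\partial_i$. After passing to an algebraic
closure, this covers formal power series solutions, functions on the jet
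space of a reduced system, and generic points of invariant prime differential
ideals. An element is \emph{constant} if all the $\partial_i$ annihilate it.
We put $\d f:=(\partial_if)_{i\geq0}$, and call a family of elements
\emph{functionally dependent} if their differentials are linearly dependent
over $K$.

The \emph{order} of a solution $Y$ is the least $k$ for which the family
$\{\partial^jy_n:\ j\leq k,\ n\geq1\}$ is functionally dependent. It is
$\infty$ if there is no such $k$.

Suppose that $Y$ satisfies $E=0$, where $E\not\equiv0$ is a polynomial or
analytic function of finitely many $\partial^jy_n$. Then $Y$ has finite
order. Indeed, after replacing $E$ by one of its partial derivatives if
necessary, $E$ vanishes on $Y$ while its gradient does not, and $\d E=0$ is a
linear dependence. The order is also finite if the $y_n$ are expressed through
$m$ fields and their $x$-derivatives, because the derivatives of
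$y_1,\ldots,y_{m+1}$ eventually outnumber the variables on which they depend.
Thus we have to classify the solutions of finite order.

We use the ring $K(\lambda)[\partial]$ of differential operators with
coefficients rational in $\lambda$. The symbol $\deg$ denotes the highest
power of $\lambda$ in the expansion at infinity. Since $\lambda$ commutes with
$\partial$ and $K[\partial]$ has no zero divisors, the coefficients of the
highest powers of $\lambda$ multiply in a product of operators, and the
degrees add. The same is true for the expansions in $\lambda-p$ when $p_x=0$.

\begin{lemma}\label{L1}
A solution $Y$ has order at most $k$ if and only if $DY=0$ for some nonzero
$D\in K(\lambda)[\partial]$ of order at most $k+1$.
\end{lemma}

\begin{proof}
By \eqref{H}, $\partial_iy_{n+1}$ is the coefficient of $\lambda^{-1}$ in
$\langle A_i,(\lambda^nY)_-\rangle$. Taking this coefficient in
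$\langle\lambda^iY,\lambda^nY\rangle=0$ gives the known identity
$\partial_iy_{n+1}=\partial_ny_{i+1}$ \cite{MS2}. Therefore
\begin{equation}\label{grad}
\sum_{i\geq0}\lambda^{-i-1}\partial_i(\partial^jy_{n+1})=D_{jn}Y,\qquad
D_{jn}:=\partial^j\circ(A_n\partial-A_{n,x}).
\end{equation}
Now $D_{jn}=A_n\partial^{j+1}+\cdots$, and $A_n$ is monic of degree $n$. So the
$D_{jn}$ with $j\leq k$, together with the powers of $\lambda$, form a
$K$-basis of the operators of order at most $k+1$ in $K[\lambda][\partial]$.
Hence a dependence among the differentials gives a nonzero $D$ with $DY=0$.

Conversely, let $DY=0$. Clear denominators and write
$D=\sum c_{jn}D_{jn}+g$ with $g\in K[\lambda]$. By \eqref{grad},
$gY=O(\lambda^{-1})$. So $g=0$, and the $c_{jn}$ give a dependence.
\end{proof}

The function $E$ may also depend explicitly on $x$ and finitely many $t_i$. In
that case \eqref{grad} turns $\d E=0$ into $DY=g$ with $D\neq0$ and $g$
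rational. If $g\neq0$, the operator $\partial\circ g^{-1}D$ annihilates $Y$, so
the order is again finite.

To the three constraints we attach the operators
\begin{equation}\label{J}
J_0=-\partial+W,\quad J_1=-\partial^2+W\partial+W_x,\quad
J_2=-\tfrac12\partial^3+2W\partial+W_x.
\end{equation}
For $k=1,2$ a direct calculation gives
\begin{equation}\label{id1}
\partial C_k=Y^{k-1}J_kY,
\end{equation}
and shows that the variation $\delta Y=\langle\xi,Y\rangle$,
$\delta W=J_k\xi$ produces
\begin{equation}\label{id2}
\delta C_k=\xi\,\partial C_k.
\end{equation}

\begin{theorem}\label{T1}
Let $Y$ be a solution of \eqref{H} of finite order $k$. Then $k\leq2$, and $Y$
satisfies $(C_k)$ with a unique $W\in K(\lambda)$ and, for $k=1,2$, a constant
series $a$. Moreover,
\begin{equation}\label{eta}
\eta_i:=J_kA_i=
\begin{cases}
\partial_iY/Y,&k=0,\\
\partial_iW,&k=1,2.
\end{cases}
\end{equation}
Conversely, a solution which satisfies $(C_k)$ has order at most $k$.
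\end{theorem}

\begin{proof}
Let
\[
L=\partial^q+l_1\partial^{q-1}+\cdots+l_q\in K(\lambda)[\partial]
\]
be the monic operator of least order that annihilates $Y$. By Lemma \ref{L1},
$q=k+1$. By division with remainder, every operator that annihilates $Y$ has
the form $QL$. Define
\[
T(\xi):=\big(\xi\partial+(q-1)\xi_x\big)\circ L-L\circ(\xi\partial-\xi_x).
\]
The terms of orders $q+1$ and $q$ cancel, and
\begin{equation}\label{T}
T(\xi)=\Big((l_1\xi)_x-\frac{q(q-3)}{2}\,\xi_{xx}\Big)\partial^{q-1}+\cdots.
\end{equation}
Applying $\partial_i$ to $LY=0$ and using \eqref{H}, we get
$(\partial_iL-T(A_i))Y=0$. This operator has order less than $q$, so
\begin{equation}\label{Li}
\partial_iL=T(A_i).
\end{equation}
Since $A_i=\lambda^iY-(\lambda^iY)_-$, it follows that
\[
\lambda^i\,T(Y)=\partial_iL+T\big((\lambda^iY)_-\big).
\]
The right-hand side has degree at most $\deg L$ for every $i$. Hence $T(Y)=0$,
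and \eqref{T} yields
\begin{equation}\label{key}
\frac{q(q-3)}{2}\,Y_{xx}=(l_1Y)_x .
\end{equation}
For $q\geq4$ this is a second-order equation for $Y$ with rational
coefficients, which contradicts the minimality of $q$. Three cases remain.

If $q=1$, then $LY=0$ is \eqref{C0} with $W=-l_1$, and \eqref{eta} follows from
\eqref{H}.

If $q=2$, then \eqref{key} reads $J_1Y=0$ with $W=-l_1$, so $L=-J_1$. The
coefficient of $\partial$ in \eqref{Li} is \eqref{eta}.

If $q=3$, then $(l_1Y)_x=0$, and minimality forces $l_1=0$. Put $W=-l_2/4$. The
coefficient of $\partial$ in $T(\xi)$ is now
\[
2\xi_{xxx}+2l_2\xi_x+l_{2,x}\xi=-4J_2\xi .
\]
Thus $T(Y)=0$ gives $J_2Y=0$, so $L=-2J_2$, and \eqref{Li} gives \eqref{eta}.

In the last two cases put $a=C_k(Y,W)$. Then $a_x=0$ by \eqref{id1}, and
$\partial_ia=A_ia_x=0$ by \eqref{id2}. Finally, $(C_k)$ always implies
$J_kY=0$. This gives the converse by Lemma \ref{L1}, and the uniqueness of $W$
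by that of $L$.
\end{proof}

The three cases correspond to the three types of finite-dimensional Lie
algebras of vector fields on the line \cite{Lie}. Under the bracket
$\langle\,,\rangle$, the solutions of $J_k\xi=0$ form the translation, the
affine and the projective algebra for $k=0,1,2$, respectively.

\subsection{Rational potentials}

Put $d=\max(\deg W,0)$ and write
\begin{equation}\label{W}
W=a_d\lambda^d+\sum_{j=0}^{d-1}u_j\lambda^j
+\sum_p\sum_{j=1}^{m_p}\frac{w_{p,j}}{(\lambda-p)^j},\qquad w_{p,m_p}\neq0.
\end{equation}
We regard \eqref{C0} as \eqref{C1} with $a=0$. The constraint shows that
$d=\max(\deg a,0)$ and that $a_d$ is the coefficient of $\lambda^d$ in $a$. By
\eqref{eta}, $\partial_iW$ equals $J_1A_i$ or $J_2A_i$, and the most singular
terms at $\lambda=p$ give
\begin{equation}\label{pole}
\partial_ip=A_i(p)\,p_x .
\end{equation}
Thus a pole is either \emph{fixed}, that is, constant, or \emph{moving}, that
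is, $p_x\neq0$.

Let $n_p$ be the highest order of pole at $p$ among the coefficients of $J_k$.
It equals $m_p+1$ if $k\geq1$ and $p$ moves, and $m_p$ otherwise. Let $V$ be
the space of rational functions which are $O(\lambda^{d-1})$ at infinity and
have no finite poles except poles of order at most $n_p$ at the points $p$.
Its dimension is $M=d+\sum_pn_p$. Since $J_kY=0$, we have
\begin{equation}\label{V}
\eta_i=J_kA_i=-J_k(\lambda^iY)_-\in V .
\end{equation}
For $k\geq1$ the \emph{fields} are the $u_j$, the $w_{p,j}$ and the moving
poles. There are $M$ of them, and the derivatives of $W$ with respect to them
form a basis of $V$.

The next statement shows that all these data occur. It is known for
polynomial $W$ \cite{MS1,MS2}, and the reductions with $k=2$ and rational $W$
go back to \cite{P2} and the work quoted there.

\begin{theorem}\label{T2}
Let $k\in\{1,2\}$ and $a\in\C((\lambda^{-1}))$. Choose any finite set of fixed
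poles in $\C$, any number of moving poles, and any multiplicities. Then
$\partial_iW=J_kA_i$ defines commuting flows on unconstrained fields, and the
series $Y$ given by $(C_k)$ solves \eqref{H}. If $d\geq1$, the $y_n$ are
differential polynomials in the fields and $Y$ has order exactly $k$. If
$d=0$, the $\partial^jy_n$ with $j<k$ are additional, nonlocal, variables.
\end{theorem}

\begin{proof}
Take the fields and their $x$-derivatives as independent variables. If
$d\geq1$, the coefficient of $\lambda^{d-n}$ in $(C_k)$ expresses $ka_dy_n$
through the fields, the earlier $y_j$ and their derivatives. If $d=0$, adjoin
independent variables $\partial^jy_n$, $j<k$, and let $(C_k)$ define
$\partial^kY$. In both cases $J_kY=0$. So \eqref{V} holds, and
$\partial_iW=J_kA_i$ defines $\partial_i$ on the fields. We extend it to their
$x$-derivatives so that it commutes with $\partial$.

Let $d\geq1$. By \eqref{id2}, the linearization of $C_k$ with respect to $Y$
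annihilates $\partial_iY-\langle A_i,Y\rangle$. Its leading term in $\lambda$ is
multiplication by $ka_d\lambda^d$, so this difference vanishes.

Let $d=0$. Define $\partial_i\partial^jY=\partial^j\langle A_i,Y\rangle$ for
$j<k$. Applying $\partial_i$ to $(C_k)$ and comparing with \eqref{id2}, we get
the same formula for $j=k$. Hence $\partial_i$ commutes with $\partial$.

The flows \eqref{H} commute identically in the $\partial^jy_n$
\cite[Theorem 1]{MS2}. So $[\partial_i,\partial_j]$ annihilates $Y$, hence $W$,
and hence the fields.

It remains to find the order when $d\geq1$. If it is less than $k$, then
$BY-Y_x=b$ with $B$ rational and $b$ constant, where $b=0$ for order $0$.
Substitution into $(C_k)$ gives (cf.\ \cite[Theorem 5]{MS2})
\begin{equation}\label{miura}
\begin{aligned}
a-b&=(W-B)\,Y&&(k=1),\\
a-\tfrac14b^2&=\big(W-\tfrac12B_x-\tfrac14B^2\big)Y^2&&(k=2).
\end{aligned}
\end{equation}
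For order $0$, it follows that $Z=a^{-1/k}Y$ is an algebraic function of
$\lambda$ and the jet variables, with $C_k(Z,W)=1$. For order $1$ and $k=2$,
both sides of \eqref{miura} vanish, since otherwise $Y_x/Y$ would be rational.
Then $W=\frac12B_x+\frac14B^2$. Neither equation is possible: $Z$, or $B$, must
depend on the fields, and the highest jet variable in $\partial^kZ$, or in
$B_x$, cannot cancel.
\end{proof}

\subsection{Further constraints}

Let $Y$ have order exactly $k$ and put $J=J_k$. We now ask which equations the
fields of $Y$ can satisfy. For $k=0$ we take $y_1,\ldots,y_M$ as the fields.

Let $v_1,\ldots,v_M$ be the basis of $V$ formed by the powers $\lambda^j$ and
$(\lambda-p)^{-j}$, and write $\eta_i=\sum_\alpha\eta_i^\alpha v_\alpha$. By
\eqref{eta}, the sequences $(\eta_i^\alpha)_{i\geq0}$ are related to the
differentials of the fields by an invertible $K$-linear transformation. For
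$k=0$ this holds because an element of $V$ is determined by its first $M$
coefficients at infinity.

Let $\Theta$ be the free left $K[\partial]$-module with basis
$\theta^1,\ldots,\theta^M$, and put $\theta=\sum\theta^\alpha v_\alpha$. We call
$\omega\in\Theta$ a \emph{relation} if it vanishes under
$\theta^\alpha\mapsto\eta_i^\alpha$ for every $i$. The relations are precisely
the linear dependences among the differentials of the fields and of their
$x$-derivatives. In particular, the differential of any constraint is a
relation.

To describe them we need Laurent expansions in $x$ at a moving pole $r$. Put
$z=\lambda-r$, so that $\partial z=-r_x\neq0$. Let $s=-z/r_x+\cdots$ be the
unique element of $zK[[z]]$ with $\partial s=1$. For $c$ in $K$, or in any
$K[\partial]$-module, the series
\[
\hat c:=\sum_{n\geq0}\frac{z^n}{n!}\,(r_x^{-1}\partial)^nc
\]
is the unique power series with constant term $c$ that is annihilated by
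$\partial$. In particular $\widehat{bc}=\hat b\,\hat c$ for $b\in K$. Every
Laurent series in $z$ has a unique expansion
\[
f=\sum_j\widehat{f_{[j]}}\,s^j .
\]
Analytically $s=x-x_0$, where $r(x_0)=\lambda$. With $J_{jl}:=(Js^l)_{[j]}$ we
have
\begin{equation}\label{matrix}
(Jf)_{[j]}=\sum_lJ_{jl}\,f_{[l]} .
\end{equation}
A \emph{resonance} at $r$ is a finitely supported row $(c_j)_{j\geq-n_r}$ over
$K$ such that $\sum_jc_jJ_{jl}=0$ for all $l\geq0$. Let $h_r$ be the dimension
of the space of resonances.

\begin{theorem}\label{T3}
The module of relations is generated by the elements $\sum_jc_j\theta_{[j]}$,
where $c$ runs over the resonances at the moving poles. If $k\geq1$ and $d=0$,
no new dependence appears when the differentials of the $\partial^jy_n$, $j<k$,
are included. With $m=m_r$ and $\kappa=W_{[-m]}$, the numbers $h_r$ are as
follows.
\begin{description}
\item[$k=0$:] $h_r=1$ if $m=1$ and $\kappa$ is a positive integer, and $h_r=0$
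otherwise.
\item[$k=1$:] $h_r=1$, except that $h_r\in\{1,2\}$ if $m=1$ and
$\kappa\in\{2,3,\ldots\}$.
\item[$k=2$:] $h_r=0$ for odd $m$. For even $m$, $h_r=1$, except that
$h_r\in\{1,2\}$ if $m=2$ and $1+4\kappa\in\{2^2,3^2,\ldots\}$.
\end{description}
In particular, if no pole moves, the fields and all their $x$-derivatives are
functionally independent.
\end{theorem}

\begin{proof}
Since $A_i$ is regular at $r$, the stated elements are relations by
\eqref{matrix}. For the converse we split an arbitrary relation $\omega$ into
local contributions.

Let $\res_pf$ be the residue of $f\,\d\lambda$ at $p\in K\cup\{\infty\}$. It
commutes with the action of $K[\partial]$. Each $\theta^\alpha$ equals
$\res_p(\lambda-p)^{j-1}\theta$ or $-\res_\infty\lambda^{-j-1}\theta$ for some
$j$. Hence
\[
\omega=\sum_p\res_p(Q_p\theta),\qquad Q_p\in K(\lambda)[\partial],
\]
where $Q_p=0$ unless $p$ is a pole of $W$. In particular $Q_\infty=0$ if $d=0$.
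Substitute $\theta=JA_i$, multiply by $\mu^{-i-1}$ and sum over $i$, using
\[
\sum_{i\geq0}\mu^{-i-1}A_i(\lambda)=Y(\mu)\sum_{n\geq0}\lambda^n\mu^{-n-1}.
\]
For rational $g$, the sum $\sum_n\mu^{-n-1}\res_p(\lambda^ng)$ equals the
principal part $g^{(p)}(\mu)$ if $p$ is finite, and $-g_-(\mu)$ if $p=\infty$.
Renaming $\mu$ as $\lambda$ and adding $Q_\infty JY=0$, we obtain
\begin{equation}\label{D}
DY=0,\qquad D:=\sum_{p\neq\infty}(Q_pJ)^{(p)}+(Q_\infty J)_+ ,
\end{equation}
where the parts of an operator are taken coefficient by coefficient. By
minimality $D=QJ$ for some $Q\in K(\lambda)[\partial]$. Put $R_p=Q_p-Q$. The
residues of $Q\theta$ add up to zero, so
\[
\omega=\sum_p\res_p(R_p\theta).
\]
By \eqref{D}, $R_pJ$ is regular at $p$ for finite $p$, and
$\deg(R_\infty J)\leq-1$.

Only the moving poles contribute to this sum. At infinity $\deg J=d$, so
$\deg R_\infty\leq-d-1$ and $R_\infty\theta=O(\lambda^{-2})$. At a fixed pole
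$R_p$ vanishes to order at least $n_p$, so $R_p\theta$ is regular. At a finite
point which is not a pole, $J$ is regular and its leading coefficient is a
nonzero number. Then the coefficients of $R_p$ are regular, by descending
induction, and so is $R_p\theta$.

Let $r$ be a moving pole. For series $f$ with a pole of order at most $n_r$,
with coefficients in any $K[\partial]$-module, we have
\[
\res_r(R_rf)=\sum_{j\geq-n_r}P_jf_{[j]}
\]
with finitely many nonzero $P_j\in K[\partial]$. This vanishes if $f=J\xi$ and
$\xi$ is a power series. Taking the $\xi_{[l]}$ to be a basis of a free module,
we get $\sum_jP_j\circ J_{jl}=0$ for all $l\geq0$. Write
$P_j=\sum_n\partial^n\circ c_{nj}$. Then each row $(c_{nj})_j$ is a resonance,
and
\[
\res_r(R_r\theta)=\sum_n\partial^n\sum_jc_{nj}\theta_{[j]} .
\]
This proves the first assertion.

Next let $k\geq1$ and $d=0$. A dependence which also involves the
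$\d\,\partial^jy_n$, $j<k$, gives $(D+D_0)Y=0$. Here $D$ is as in \eqref{D}, so
$\deg D<0$, and $D_0$ is the corresponding combination of the $D_{jn}$, of
order at most $k$. We have $D+D_0=QJ$ for some $Q$. If $D_0\neq0$, its
coefficient at the highest power of $\lambda$ is a nonzero left multiple of
$J|_{\lambda=\infty}$, which has order $k+1$. This is impossible, so $D_0=0$.

Finally we compute $h_r$. Except when $k=2$ and $m=1$, the series $Js^l$ starts
at $s^{l-n_r}$ with the coefficient $\chi(l)$ given by
\[
\begin{array}{lll}
k=0:&\kappa-l\quad(m=1),&\kappa\quad(m\geq2),\\[2pt]
k=1:&(l-1)(\kappa-l)\quad(m=1),&\kappa(l-m)\quad(m\geq2),\\[2pt]
k=2:&\frac12(l-1)\big(1+4\kappa-(l-1)^2\big)\quad(m=2),&\kappa(2l-m)\quad(m\geq3).
\end{array}
\]
The matrix $(J_{jl})$ is thus triangular. If $c_j$ is the last nonzero entry of
a resonance, then $\chi(j+n_r)=0$. So $h_r$ is at most the number of
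nonnegative integer roots of $\chi$. The least such root does give a resonance,
by back substitution. Since $\kappa\neq0$, the stated values follow. If $k=2$
and $m=1$, the series $J1$, $Js$ and $Js^l$ with $l\geq3$ start exactly at
$s^{-2}$, $s^{-1}$ and $s^{l-3}$, so $h_r=0$.
\end{proof}

To interpret the relations, note that $\partial_i$ commutes with $\partial$.
Together with \eqref{pole}, this gives
\begin{equation}\label{hat}
\partial(\partial_is)=0,\qquad
\partial_i\hat c=\hat b,\quad\text{where } b=\partial_ic-A_i(r)c_x .
\end{equation}
The element $b$ vanishes for all $i$ exactly when $r_x\,\d c=c_x\,\d r$. We then
say that $c$ is a function of $r$.

\subsection{Reductions of order $0$}

Here $\eta=\d\log Y$ takes values in $V$, so every $y_n$ depends functionally on
$y_1,\ldots,y_M$. These reductions are hydrodynamic. The form $\eta$ is closed,
and hence so is each of its principal parts.

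At a moving pole, $\partial$ raises the order of a pole by exactly one. So we
can write
\[
W^{(r)}=\partial G_r-\frac{e_r\,r_x}{\lambda-r},\qquad
G_r=\sum_{j=1}^{m_r-1}\frac{g_{r,j}}{(\lambda-r)^j},
\]
and then $e_r=W_{[-1]}$. Since $\eta_0=W$, the principal parts
$\zeta_i=\eta_i^{(r)}-\partial_iG_r$ satisfy
$\partial\zeta_i=-\partial_i\big(e_rr_x/(\lambda-r)\big)$. Comparing poles, we
find that $\zeta_i=-e_r\partial_ir/(\lambda-r)$ and that $e_r$ is a function of
$r$. Thus every solution of order $0$ satisfies
\begin{equation}\label{hydro}
\d\log Y=\sum_{p\ \mathrm{fixed}}\ \sum_{j=1}^{m_p}
\frac{\omega_{p,j}}{(\lambda-p)^j}
+\sum_{r\ \mathrm{moving}}\Big(\d G_r-\frac{e_r(r)\,\d r}{\lambda-r}\Big)
\end{equation}
with closed forms $\omega_{p,j}$. For simple poles this is the formula of
\cite{P1,MS3}. The first flow is $\eta_1=((\lambda+y_1)\eta_0)_-$, so multiple
poles give Jordan blocks, as in the examples of \cite{XF,FP}.

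We say that $Y$ is of \emph{$N$-phase type} if $Y=c(\lambda)\Phi$, where $c$ is
a constant series and $\Phi=\prod_{j=1}^N(\lambda-\gamma_j)$. Repeated zeros are
allowed. The following criterion extends \cite[Theorem 2]{MS3}.

\begin{lemma}\label{L2}
Let $Y$ have order $0$. Suppose that $DY=0$ for some nonzero
$D\in K[\lambda][\partial]$ whose coefficient at the highest power of $\partial$
does not depend on $\lambda$. Then $Y$ is of $N$-phase type.
\end{lemma}

\begin{proof}
At a fixed pole, or at a moving pole with $m_p\geq2$, the rational function
$\partial^jY/Y=(\partial+W)^j1$ has a pole of order exactly $jm_p$. This is
incompatible with $DY=0$. At a simple moving pole its expansion starts at
$s^{-j}$ with the coefficient $e_r(e_r-1)\cdots(e_r-j+1)$. So $e_r$ is a
positive integer, and \eqref{hydro} gives
$\d\log Y=\d\log\prod_r(\lambda-r)^{e_r}$.
\end{proof}

\noindent{\bf Example}

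\medskip

Let $\gamma_j$ be a simple moving zero of $\Phi$. It is a pole of
$W=\Phi_x/\Phi$ with $m=\kappa=1$, and its relation is
$\theta_{[0]}-W_{[0]}\theta_{[-1]}$. Substituting $\theta=\partial_i\log\Phi$ and
using \eqref{hat}, we see that $\Phi_{[1]}=\Phi_x|_{\lambda=\gamma_j}$ is a
function of $\gamma_j$. This is Dubrovin's equation
\[
\partial\gamma_j=\frac{f_j(\gamma_j)}{\prod_{l\neq j}(\gamma_j-\gamma_l)}
\]
in the general form of \cite{MS2}. By Theorem \ref{T3}, such equations and
their analogues for $e_r=2,3,\ldots$ generate all the relations of a solution
of order $0$.

\subsection{Reductions of order $1$}

Since $J_1\xi$ is an $x$-derivative, every moving pole has the relation
$\theta_{[-1]}$. By \eqref{hat}, it says that $e_r=W_{[-1]}$ is a function of
$r$. A second relation can occur only at a simple pole with
$e_r\in\{2,3,\ldots\}$.

\medskip

\noindent{\bf Example}

\medskip

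Take $a=\lambda$ and one simple moving pole,
\[
W=\lambda-u+\frac{w}{\lambda-r},\qquad u=y_1 .
\]
With $t=t_1$, the first flow is
\[
u_t=u_{xx}+2uu_x-w_x,\qquad r_t=(r+u)r_x,\qquad w_t=\big((r+u)w\big)_x .
\]
Here $e_r=-w/r_x$. Prescribing the function $e_r=e(r)$ gives the two-component
system
\begin{equation}\label{ex}
u_t=\big(u_x+u^2+e(r)r_x\big)_x,\qquad r_t=(r+u)r_x .
\end{equation}
Unless $e$ is an integer greater than $1$, its solutions of order $1$ with
$w\neq0$ satisfy no further relation. For $e=2$ we have
$J_1s=\widehat{W_{[0]}}+O(s)$, so the second resonance exists exactly when
\[
W_{[0]}=r-u+\frac{r_{xx}}{r_x}=0 .
\]
Under this constraint \eqref{ex} reduces to the Burgers equation
$r_t=r_{xx}+2rr_x$.

\subsection{Reductions of order $2$}

These are the reductions associated with $\psi_{xx}=W\psi$. The hierarchy
EDP($d$) is the case $a=\lambda^d$ with $W$ polynomial \cite{MS1}. We can now
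describe its constrained solutions.

\begin{corollary}\label{Cor1}
Let a solution $Y$ satisfy \eqref{C2} with a polynomial $W$ of degree $d\geq1$.
Suppose that $u_0,\ldots,u_{d-1}$ and their $x$-derivatives are functionally
dependent. Then either $Y$ is of $N$-phase type, or $d$ is even, $Y$ has order
$1$, and
\[
BY-Y_x=b,\qquad b^2=4a,\qquad W=\tfrac12B_x+\tfrac14B^2,\qquad
B=B_++2\,\frac{\Phi_x}{\Phi},
\]
where $\Phi$ is a monic polynomial in $\lambda$ with simple moving zeros.
\end{corollary}

\begin{proof}
Order $2$ is excluded by Theorem \ref{T3}. For order $0$, apply Lemma \ref{L2}
with $D=J_2$. For order $1$, both sides of \eqref{miura} vanish. So $b^2=4a$,
$d$ is even, and $\frac12B_x+\frac14B^2$ is a polynomial. A pole of $B$ of order
$m$ gives a pole of $B^2$ of order $2m$. It can cancel only if it moves, $m=1$,
and $e=B_{[-1]}$ satisfies $e^2=2e$. Thus $e=2$.
\end{proof}

We turn to scalar closures. It is stated in \cite{FNR} that the Burgers and KdV
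reductions are the only terminating ones among the series considered there.
For the full hierarchy we can prove the corresponding statement in every order,
without assuming polynomial dependence on the derivatives.

\begin{corollary}\label{Cor2}
Let a solution $Y$ satisfy $y_2=f(u,u_x,\ldots,\partial^nu)$, where $u=y_1$ and
$n\geq1$. Put $f_j=\partial f/\partial(\partial^ju)$ and suppose that $f_n\neq0$
on $Y$. Then either $Y$ is of $N$-phase type, or $n\leq2$ and
\[
y_2=u^2+\epsilon u_x+\alpha u+\beta\quad(n=1),\qquad
y_2=\tfrac32u^2+\epsilon u_{xx}+\alpha u+\beta\quad(n=2),
\]
with constants $\epsilon\neq0$, $\alpha$ and $\beta$.
\end{corollary}

\begin{proof}
By \eqref{grad}, $Y$ is annihilated by
\[
D=\sum_{j=0}^nf_j\partial^{j+1}-(\lambda+u)\partial+u_x .
\]
If $Y$ has order $0$, Lemma \ref{L2} applies. Let the order be $k\geq1$ and
write $D=QL$, so that $Q=f_n\partial^{n-k}+\cdots$. The degrees of $Q$ and $L$
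are nonnegative and add up to $1$. Their coefficients at the highest powers of
$\lambda$ have the product $-\partial$.

If $\deg L=0$, this coefficient of $L$ has order $k+1\geq2$, which is
impossible. So $\deg L=1$ and $\deg Q=0$. The coefficient of $L$ is then a
multiple of $\partial$, and that of $Q$ has order $n-k$. Hence $n=k$ and
$D=f_nL$, so $W$ is a polynomial of degree $1$. The coefficients of $\lambda^0$
and $\lambda^{-1}$ in $(C_k)$ now give the stated formulas.
\end{proof}

\section{Symmetry transformations}

It is shown in \cite[Section 3]{MS1} that, for a solution $Y$, the derivations
\[
\partial_i':=\partial_{i+1}-y_{i+1}\partial,\qquad i\geq0,
\]
commute, and that $Y$ also solves \eqref{H} with respect to them. We denote
this new solution over $K$ by $Y'$. It is the transform defined in \cite{MS1},
with the constant of integration that occurs there left generic.

\begin{theorem}\label{T4}
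The solutions $Y$ and $Y'$ have the same order $k$. If it is finite, then
$a'=\lambda^ka$ and
\begin{equation}\label{sym}
\begin{aligned}
W'&=\lambda W-y_{1,x}&&(k=0,1),\\
W'&=\lambda^2W-\tfrac12\big(\lambda y_{1,xx}+y_{2,xx}-y_1y_{1,xx}\big)
+\tfrac14y_{1,x}^2&&(k=2).
\end{aligned}
\end{equation}
The image of EDP($d$) in EDP($d+2$) satisfies no additional differential
constraint.
\end{theorem}

\begin{proof}
From \eqref{H} we have $\partial_0'Y=\lambda Y_x-y_{1,x}Y$. By induction,
$(\partial_0')^jY-\lambda^j\partial^jY$ is a combination of
$Y,\ldots,\partial^{j-1}Y$ over $K[\lambda]$. So the derivatives of $Y$ up to
order $j$ span the same space over $K(\lambda)$ for $\partial$ and for
$\partial_0'$. By Lemma \ref{L1} the orders agree.

Substituting $\partial_0'Y$ and
\[
(\partial_0')^2Y=\lambda^2Y_{xx}-\lambda y_{1,x}Y_x
-\big(\lambda y_{1,xx}+y_{2,xx}-y_1y_{1,xx}-y_{1,x}^2\big)Y
\]
into the constraints gives $a'=\lambda^ka$ and \eqref{sym}. For polynomial $W$
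these are the formulas of \cite{MS1}.

By Theorem \ref{T2}, the solution of EDP($d$) with unconstrained fields has
order $2$. Its transform therefore has order $2$ and a polynomial potential of
degree $d+2$. By Theorem \ref{T3}, its $d+2$ fields and all their derivatives
with respect to $\partial_0'$ are functionally independent.
\end{proof}

Thus the inclusion of EDP($d$) in EDP($d+2$) found in \cite{MS1} has dense
image, in the sense that no differential equation separates the image from the
whole hierarchy. The formulas \eqref{sym} also show that the symmetry preserves
the nonzero poles of $W$ and their multiplicities. Since it raises $\deg a$ by
$k$, every reduction of order $1$ or $2$ with $a\neq0$ is carried, after finitely
many steps, into one of the local evolutionary hierarchies of Theorem \ref{T2}.

\end{document}
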